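# Polynomial-time robust U-statistics and covariance estimation beyond the $\sigma\sqrt t$ rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsker and Wei estimate the mean of a heavy-tailed matrix-valued kernel with operator-norm error $O(\sigma\sqrt{t/k})$. Here $\sigma^2$ is the matrix variance, $k$ is the number of disjoint tuples, and $t$ is the confidence exponent. We give a polynomial-time estimator in which $\sigma$ is multiplied by $t^{1/4}$ instead of $t^{1/2}$, up to a logarithm, while $\sqrt t$ multiplies only a weak variance. It needs no effective-rank condition and tolerates $t$ adversarial observations. For covariance estimation at confidence $1-e^{-d}$, we improve the polynomial-time rate $d^{3/4}/\sqrt n$ of Cherapanamjeri, Hopkins, Kathuria, Raghavendra and Tripuraneni to $d^{2/3}/\sqrt n$, up to logarithms and under a weaker assumption. Low-degree lower bounds match both exponents.

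## 1. Introduction

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The letters $C,c$ denote positive absolute constants. In matrix expressions, scalars are multiples of the identity. Running times count real arithmetic operations and kernel evaluations.

Let $\xi_1,\dots,\xi_n$ be i.i.d. Let $H$ be a kernel of order $m\ge1$ with values in the Hermitian $d\times d$ matrices, with $\mathbb E\|H\|^2<\infty$. Put
$$k=\lfloor n/m\rfloor,\qquad X=H(\xi_1,\dots,\xi_m)-\mathbb EH .$$
As in [1], a bound $\sigma^2\ge\|\mathbb EX^2\|$ is given.

### Previous results

Minsker and Wei [1, Theorem 3.1], building on [2], construct an estimator with
$$\|\widehat U-\mathbb EH\|\le 23\,\sigma\sqrt{t/k}$$
with probability $1-(4d+1)e^{-t}$. They require $r_Ht\le k/104$, where $r_H=\operatorname{tr}\mathbb EX^2/\|\mathbb EX^2\|$. Efficient computation is a main advantage of their method. They remark that having $\sigma$, rather than a weak variance, in front of $\sqrt t$ leaves room for improvement.

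Without computational constraints this defect has been removed. Lugosi and Mendelson [3] treat means in general norms. For a covariance $\Sigma$ of effective rank $r$, under bounded kurtosis, Abdalla–Zhivotovskiy [5] and Oliveira–Rico [6] improve on [4] and attain the optimal rate $\|\Sigma\|\sqrt{(r+t)/n}$. No polynomial-time implementation of these estimators is known.

In polynomial time, the best results I know are the following.

* Hopkins's Euclidean mean estimator [7], applied in Frobenius norm, has error $O\big((\sigma\sqrt{r_H}+v_F\sqrt t)/\sqrt k\big)$, where $v_F^2=\sup_{\|A\|_F\le1}\mathbb E|\operatorname{tr}AX|^2$.
* For covariance estimation with $\|\Sigma\|\le1$ and $t=d$, [1] gives $d/\sqrt n$. Cherapanamjeri et al. [8] obtain $\widetilde O(d^{3/4}/\sqrt n)$, assuming a sum-of-squares (SoS) certificate for the eighth moments. They ask whether this rate can be improved in polynomial time.
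* For sub-Gaussian data with a fraction $\varepsilon$ of outliers, Diakonikolas, Hopkins, Pensia and Tiegel [9] reach constant relative error with $\widetilde O(\varepsilon^2d^{2+\gamma}+d^{1+\gamma})$ samples, in time $n^{O(1/\gamma)}$.
* Hopkins and Tiegel [10] show that a fourth-moment bound always has an SoS certificate, at the loss of a factor $\sqrt d$.

### New results

Let $X'$ be an independent copy of $X$. Define the weak variance
$$w^2=\sup\big\{|\mathbb E\langle X'f(X),\,Xg(X')\rangle| :\ \mathbb E|f(X)|^2\le1,\ \mathbb E|g(X)|^2\le1\big\},$$
where $f,g$ are vector-valued. We check in §4.1 that $w\le\min(\sigma,v_F)$.

**Theorem 1.** Let $t$ be an integer with $\log(2d)\le t\le ck$. There is a polynomial-time estimator, depending only on $\sigma$ and $t$, such that with probability at least $1-e^{-t}$,
$$\|\widehat U-\mathbb EH\|\le \frac{C}{\sqrt k}\Big(w\sqrt t+\sigma\min\big\{\sqrt t,\ t^{1/4}\sqrt{\log(2dt)}\big\}\Big).$$
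This holds even if an adversary inspects the sample and replaces up to $t$ observations.

Up to absolute constants, this contains the theorem of [1] and removes its condition on $r_H$. For an example of the gain, let $X$ be real symmetric with uncorrelated unit-variance entries, and let $t=d$. Both [1] and [7] give $d/\sqrt k$. Theorem 1 gives $d^{3/4}\sqrt{\log d/k}$.

For covariances we can go further. Let $Y$ be an observation minus its unknown mean, and let $\Sigma=\mathbb EYY^\top$. A *degree-8 pseudo-expectation* is a linear functional $\widetilde{\mathbb E}$ on real polynomials of degree at most 8 that is nonnegative on squares and has $\widetilde{\mathbb E}1=1$. Suppose that $\kappa>0$ and $r,v\ge1$ are given and satisfy
$$\mathbb E\langle Y,x\rangle^4\le\kappa^2|x|^4\ \text{ for all }x,\qquad \mathbb E|Y|^4\le\kappa^2r^2, \tag{M}$$
$$\widetilde{\mathbb E}\,\mathbb E\langle Y,x\rangle^4\le\kappa^2v^2(\widetilde{\mathbb E}|x|^8)^{1/2}\ \text{ for every degree-8 pseudo-expectation in }x. \tag{S}$$

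If linear forms have kurtosis at most $K$, then (M) holds with $\kappa=\sqrt K\|\Sigma\|$ and $r=\operatorname{tr}\Sigma/\|\Sigma\|$. By Cauchy–Schwarz, (S) holds with $v=1$ if either $\kappa^2|x|^4-\mathbb E\langle Y,x\rangle^4$ or $\kappa^4|x|^8-\mathbb E\langle Y,x\rangle^8$ is a sum of squares. The assumption of [8] gives the latter with $\kappa=O(\|\Sigma\|)$. Finally, (M) alone implies (S) with $v=r^{1/4}$ (§5.1).

**Theorem 2.** Assume (M) and (S), and let $1\le t\le cn$ be an integer. There is a polynomial-time estimator such that with probability at least $1-e^{-t}$,
$$\|\widehat\Sigma-\Sigma\|\le\frac{C\kappa}{\sqrt n}\Big(v\sqrt t+\sqrt{\log(2dn)}\,\big[\sqrt r\,t^{1/6}+(vrt)^{1/3}\big]\Big),$$
even if up to $t$ observations are replaced adversarially.

For $\kappa=O(1)$ and $t=r=d$, the polynomial-time rates are as follows, up to logarithms.

| Assumption | Previous | Theorem 2 |
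|---|---|---|
| Bounded kurtosis only | $d/\sqrt n$ [1] | $d^{3/4}/\sqrt n$ |
| SoS-certified moments | $d^{3/4}/\sqrt n$ [8], eight moments | $d^{2/3}/\sqrt n$, four moments suffice |

When $\kappa,v=O(1)$, $r=d$ and $t=\varepsilon n\ge d$, the error is $O(\sqrt\varepsilon)+\widetilde O((\varepsilon^2d^2/n)^{1/6})$. In this range, and for additive error, we reach the threshold of [9] with four certified moments and without the factor $d^\gamma$.

Section 6 proves matching low-degree lower bounds at $t=d$. These are evidence that the exponents $1/4$ and $2/3$ are optimal in polynomial time. They are not unconditional hardness results.

**Ideas used.** We run the outlier filter of [11], used for heavy tails in [12], on a semidefinite relaxation. To bound the relaxation we use the partial transposition familiar from tensor PCA [13]. The parameter $w$ is a relative of Tropp's alignment parameter [14]. The new steps are a self-normalized bound for the transposed matrix (Lemma 2), a subsampling argument that handles spectral truncation (§4.3), and a splitting of the fourth-moment operator (§5.2).

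## 2. The relaxation and two inequalities

Fix integers $1\le s\le N$. Consider variables $b\in\mathbb R^N$ and $u\in\mathbb R^d$. Call a degree-8 pseudo-expectation in $(b,u)$ *admissible* if $\widetilde{\mathbb E}[gp^2]\ge0$ whenever $\deg p\le3$ and $g$ is one of
$$1-|u|^2,\qquad s-|b|^2,\qquad 1-b_i^2 .$$
For a vector $p$ of polynomials of degree at most 4, put $\|p\|_\sim=(\widetilde{\mathbb E}|p|^2)^{1/2}$. This is a Hilbert seminorm. Hence Cauchy–Schwarz and inequalities between quadratic forms apply to such vectors. For admissible $\widetilde{\mathbb E}$ and any matrix $A$,
$$\|b_iAu\|_\sim\le\|Au\|_\sim\le\|A\|,\qquad \sum_i\|b_iu\|_\sim^2\le s .$$

For real symmetric matrices $z=(z_1,\dots,z_N)$, define
$$\mathcal S(z)=\max_{\widetilde{\mathbb E}\text{ admissible}}\ \sum_i\big|\widetilde{\mathbb E}\,b_iu^\top z_iu\big| .$$
The absolute values can be dropped, because admissibility is invariant under $b_i\mapsto-b_i$. The functional $\mathcal S$ is subadditive and does not increase when some $z_i$ are replaced by zero. Point evaluations and Cauchy–Schwarz give
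$$\Big\|\sum_i c_iz_i\Big\|\le\mathcal S(z)\quad\text{if }\max_i|c_i|\le1,\ |c|^2\le s;\qquad \mathcal S(A,\dots,A)\le\sqrt{Ns}\,\|A\|. \tag{1}$$

Computing $\mathcal S$ is a semidefinite program of polynomial size. All feasible moments lie in $[-1,1]$. The feasible set contains a ball of inverse-polynomial radius around the moments of the uniform law on a small cube. Since $\mathcal S(z)\ge\max_i\|z_i\|$, the ellipsoid method finds in polynomial time an admissible $\widetilde{\mathbb E}$ attaining at least $\mathcal S(z)/2$.

**Lemma 1.** Let $K_i$ be independent, square-integrable random matrices with $D$ rows. Put $\Gamma=\sum_i\mathbb EK_iK_i^\top$, and let $\lambda,L>0$. With probability at least $1-De^{-L}$,
$$\sum_iK_i(\lambda+K_i^\top K_i)^{-1}K_i^\top\preceq\Gamma/\lambda+L. \tag{2}$$
On this event, for all $\widetilde{\mathbb E}$ and all vectors $h,g_i$ of polynomials of degree at most 4,
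$$\Big(\sum_i\widetilde{\mathbb E}\langle h,K_ig_i\rangle\Big)^2\le\Big(\frac{\widetilde{\mathbb E}\,h^\top\Gamma h}{\lambda}+L\|h\|_\sim^2\Big)\sum_i\big(\lambda\|g_i\|_\sim^2+\|K_ig_i\|_\sim^2\big). \tag{3}$$
If $\lambda=\gamma/L$ with $\gamma\ge\|\Gamma\|$, then also
$$\Big\|\sum_iK_ig_i\Big\|_\sim^2\le2\sum_i\big(\gamma\|g_i\|_\sim^2+L\|K_ig_i\|_\sim^2\big). \tag{4}$$
Finally, independent $D\times D$ matrices with $0\preceq A_i\preceq\lambda$ satisfy, with the same probability,
$$\sum_iA_i\preceq2\sum_i\mathbb EA_i+2\lambda L. \tag{5}$$

*Proof.* As in [2, 15], we use Lieb's theorem: $A\mapsto\operatorname{tr}\exp(B+\log A)$ is concave on positive definite matrices. For independent $Q_i\succeq0$, Jensen's inequality applied to each $Q_i$ in turn gives
$$\mathbb E\operatorname{tr}\exp\Big(\sum_i[\log(1+Q_i)-\mathbb EQ_i]\Big)\le\operatorname{tr}\exp\Big(\sum_i[\log(1+\mathbb EQ_i)-\mathbb EQ_i]\Big)\le D. \tag{6}$$
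Take $Q_i=K_iK_i^\top/\lambda$. Markov's inequality and $x/(1+x)\le\log(1+x)$ give (2). Cauchy–Schwarz with the weights $\lambda+K_i^\top K_i$ gives (3). Taking $h=\sum K_ig_i$ gives (4). Taking $K_i=A_i^{1/2}$ in (2) gives (5). ∎

There is a family $\mathcal J$ of at most $2N$ subsets of $[N]$, possibly with repetitions, such that for all vectors $p_i$,
$$\Big|\sum_ip_i\Big|^2=\sum_i|p_i|^2+\frac4{|\mathcal J|}\sum_{J\in\mathcal J}\Big\langle\sum_{i\in J}p_i,\sum_{j\notin J}p_j\Big\rangle. \tag{7}$$
Indeed, label the indices by distinct elements of $\mathbb F_2^{\lceil\log_2N\rceil}$ and take the kernels of all linear functionals. Each pair of indices is separated by exactly half of them.

**Lemma 2.** Let $X,X_1,\dots,X_N$ be i.i.d., square-integrable symmetric matrices. Fix $J\subset[N]$ and $\lambda,L>0$, and write $S_J=\sum_{i\in J}b_iX_i$. With probability at least $1-Nde^{-L}$, the following holds for all $\widetilde{\mathbb E}$ and all matrices $A$, where $y=Au$ and $\beta=\sum_i\|b_iy\|_\sim^2$:
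$$\big(\widetilde{\mathbb E}\langle S_Jy,S_{J^c}y\rangle\big)^2\le\Big(\frac N\lambda\,\mathbb E_X\|S_JXy\|_\sim^2+L\beta\Big)\Big(\lambda\beta+\sum_{i\ne j}\|b_jX_jX_iy\|_\sim^2\Big).$$

*Proof.* Condition on $(X_i)_{i\in J}$. For $j\notin J$, let $K_j$ be the column of blocks $(X_jX_i)_{i\in J}$. These matrices are conditionally independent. Put $h=(b_iy)_{i\in J}$ and $g_j=b_jy$. Then
$$\sum_{j\notin J}\langle h,K_jg_j\rangle=\sum_{i\in J,\,j\notin J}b_ib_j\,y^\top X_jX_iy=\langle S_Jy,S_{J^c}y\rangle,\qquad K_j^\top h=S_JX_jy.$$
Apply (3). ∎

The order $X_jX_i$ in the blocks is the partial transposition. It produces $S_JXy$ rather than $XS_Jy$, and this is what brings in the weak variance.

## 3. From the relaxation to an estimator

**Lemma 3.** Let $N\ge256s$. There is a polynomial-time algorithm that takes $s$ and symmetric matrices $x_1,\dots,x_N$ and has the following property. Suppose that some $\mu$, $B>0$ and $\mathcal G\subset[N]$ with $|\mathcal G^c|\le s$ satisfy
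$$\mathcal S\big(((x_i-\mu)1_{i\in\mathcal G})_i\big)\le B,\qquad\Big\|\sum_{i\in\mathcal G}(x_i-\mu)\Big\|\le B.$$
Then the output is within $30B/N$ of $\mu$.

*Proof.* Start with weights $\alpha_i=1$. While $\sum(1-\alpha_i)\le2s$, do the following.

1. Compute $\mu_\alpha=\sum\alpha_ix_i/\sum\alpha_i$.
2. Find an admissible $\widetilde{\mathbb E}$ attaining at least half of $\mathcal S((\alpha_i(x_i-\mu_\alpha))_i)$.
3. Put $\tau_i=|\widetilde{\mathbb E}\,b_iu^\top(x_i-\mu_\alpha)u|$ and $V=\sum\alpha_i\tau_i$. Record $(\mu_\alpha,V)$, and stop if $V=0$.
4. Replace $\alpha_i$ by $\alpha_i(1-\tau_i/\max_{j:\alpha_j>0}\tau_j)$.

Output the recorded $\mu_\alpha$ with the smallest $V$. Each update sets another weight to zero, so there are at most $2s+1$ rounds.

In every round, (1) gives $\|\sum_{\mathcal G}\alpha_i(x_i-\mu)\|\le3B$ and
$$\Big\|\sum_{\mathcal G}\alpha_i(x_i-\mu_\alpha)\Big\|=\Big\|\sum_{\mathcal G^c}\alpha_i(x_i-\mu_\alpha)\Big\|\le2V.$$
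Since $\sum_{\mathcal G}\alpha_i\ge N/2$, it follows that
$$\|\mu_\alpha-\mu\|\le(6B+4V)/N.$$
By (1) again, $\sum_{\mathcal G}\alpha_i\tau_i\le B+\sqrt{s/N}\,(6B+4V)$. This is at most $V/2$ when $V\ge6B$.

So a round with $V\ge6B$ removes no more weight from $\mathcal G$ than from $\mathcal G^c$. If every round had $V\ge6B$, the total weight removed would never exceed $2s$, and the loop would not end. Hence some round has $V<6B$. ∎

**Lemma 4.** Let $X_1,\dots,X_N$ be i.i.d., and let $(z_a)$ be a family of maps into the symmetric matrices. Suppose that $\sup_a\mathcal S((z_a(X_i))_i)\le B$ with probability at least $1/2$. For an integer $t\ge1$, with probability at least $1-e^{-t}/4$ there is a set $\mathcal G$ with $|\mathcal G^c|\le7t$ and
$$\sup_a\mathcal S((z_a(X_i)1_{i\in\mathcal G})_i)\le2B.$$

*Proof.* Talagrand's two-point inequality [16, Theorem 3.1.1] states that for a product measure and an event $\mathcal A$,
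$$\mathbb P\Big(\min_{y,y'\in\mathcal A}\#\{i:X_i\notin\{y_i,y_i'\}\}\ge j\Big)\le2^{-j}\,\mathbb P(\mathcal A)^{-2}.$$
Take $j=7t$ and let $\mathcal A$ be the event in the hypothesis. Split the matched indices into those matching $y$ and the rest, which match $y'$. Then use monotonicity and subadditivity of $\mathcal S$. ∎

From now on $s=8t$, which leaves room to delete $t$ corrupted indices from $\mathcal G$.

## 4. Proof of Theorem 1

### 4.1 Reductions

Cauchy–Schwarz and independence give $w\le\sigma$. Next,
$$\mathbb E\langle X'f(X),Xg(X')\rangle=\sum_{a,b,c}\mathbb E[X_{ac}\bar f_b]\;\mathbb E[\bar X_{ab}g_c].$$
Since $\|\mathbb E[X\varphi]\|_F\le v_F\|\varphi\|_{L_2}$ for scalar $\varphi$, Cauchy–Schwarz gives $w\le v_F$.

Write $X=\sum_a\gamma_aA_a$ with fixed Hermitian $A_a$ and real random variables $\gamma_a$ orthonormal in $L_2$. Then $w^2$ is the norm of the block matrix $(A_bA_a)_{a,b}$. In particular, averaging $q$ independent copies of $X$ divides both $\sigma$ and $w$ by $\sqrt q$.

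We may assume that $H$ is real and $d\le e^t$. Indeed, the real $2d\times2d$ representation of $H$ is conjugate to $H\oplus\bar H$ by a fixed unitary, so it has the same $\sigma$ and $w$. To return to complex matrices, average the estimate with its conjugate under the complex structure. This does not increase the error.

Choose a large absolute integer $C_0$, and then $L=\lceil C_1\log(2dt)\rceil$ with $C_1$ large.

* If $t\le L^2$, put $N=C_0t$.
* If $t>L^2$, put $M=C_0\lceil t/L\rceil$ and $N=ML$. Then $M\ge L$ and $C_0t\le N\le2C_0t$.

Evaluate $H$ on $k$ disjoint tuples and form $N$ disjoint averages of $q=\lfloor k/N\rfloor$ values each. Rescale so that $\sigma/\sqrt q=1$. We now have matrices $x_1,\dots,x_N$ with $x_i=\mu+X_i$ for all but $t$ indices. Here $\mu$ is the rescaled target, and the $X_i$ are i.i.d. and centered with $\mathbb EX_i^2\preceq1$. For the rest of this section, $X$ and $w$ refer to these rescaled averages.

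Since $\sigma/\sqrt q\le C\sigma\sqrt{t/k}$, it suffices to achieve error $4$ in the first case. In the second case it suffices to achieve error $C\delta$, where
$$\delta=w+(L/M)^{1/4}.$$

### 4.2 A pilot estimate

Let $\psi(x)=x/(1+x^2)$ and $\phi(x)=|x|/\sqrt{1+x^2}$. For real symmetric $Z,A$, we claim that
$$\psi(Z+A)-\psi(Z)-A=B_0+\phi(Z)B_1+B_2\phi(Z),\qquad\|B_0\|\le\|A\|^2,\quad\|B_1\|,\|B_2\|\le\|A\|. \tag{8}$$
Put $Q=(Z-\mathrm i)^{-1}$ and $Q'=(Z+A-\mathrm i)^{-1}$, which are contractions. The resolvent identity gives
$$Q'-Q-A=Q'AQAQ-(Q-\mathrm i)AQ-\mathrm iA(Q-\mathrm i).$$
Also $Q-\mathrm i$ is $\phi(Z)$ times a commuting unitary. Taking entrywise real parts proves (8).

Apply (2) with $K_i=X_i$, $\lambda=32^2$, and $2t+2$ in place of $L$. Since $0\le\phi\le1$ and $\phi$ increases with $|x|$, with probability at least $1-e^{-t}/4$,
$$\frac1N\sum_i\phi^2\Big(\frac{x_i-\mu}\rho\Big)\preceq\frac1{32^2}+\frac{3t+2}N\le\frac1{24^2}\qquad\text{for all }\rho\ge32.$$
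Suppose that $\rho\ge32$ and $\|U-\mu\|\le\rho/4$, and set
$$U^+=U+\frac\rho N\sum_i\psi\Big(\frac{x_i-U}\rho\Big).$$
Apply (8) with $Z=(x_i-\mu)/\rho$ and $A=(\mu-U)/\rho$, and evaluate the quadratic form at a unit vector. Using $|\psi|\le\phi$ and Cauchy–Schwarz,
$$\|U^+-\mu\|\le\rho\Big(\frac1{16}+\frac32\cdot\frac1{24}\Big)=\frac\rho8 .$$
So the step can be repeated with $\rho/2$.

Start from the entrywise median. Each entry of $X_i$ has variance at most 1. By Chebyshev's and Hoeffding's inequalities, all entries of the median are accurate to within $2$, except with probability $d^2e^{-N/72}\le e^{-t}/4$. Run the steps from $\rho=32\cdot2^{\lceil\log_2d\rceil}$ down to $\rho=32$. This produces $U$ with $\|U-\mu\|\le4$ and settles the case $t\le L^2$.

### 4.3 The certificate

Let $t>L^2$. Put $R=\sqrt M$ and $z_a(X)=R\psi((X+a)/R)-a$ for symmetric $a$.

**Lemma 5.** With probability at least $1/2$, $\ \sup_{\|a\|\le4}\mathcal S((z_a(X_i))_i)\le CN\delta$.

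Spectral truncation need not preserve $w$, so we cannot apply Lemma 2 directly to the truncated matrices. We apply it to the untruncated ones, on subsamples and on large subspaces, and then average.

*Proof.* Put $P_i=\phi^2(X_i/R)$ and $Z_i=z_0(X_i)=X_i-P_iX_i$. Note that $Z_i^2\preceq MP_i$. By (2), except with probability $de^{-L}$,
$$\sum_iP_i^2\preceq\sum_iP_i\preceq2L,\qquad\sum_iZ_i^2\preceq2N. \tag{9}$$
Divide $[N]$ into $M$ groups of size $L$. A *transversal* $T$ contains one index from each group.

**Step 1: one transversal.** Define
$$W_T=\frac1M\sum_{i\in T}X_i^2+\frac1{M^2}\sum_{i\ne j\in T}X_iX_j^2X_i+\frac1M\sum_{i\in T}\mathbb E_X[XX_i^2X].$$
Then $\mathbb EW_T\preceq3$.

Let $K_i$ send $x\in\mathbb R^d$ to the function $X\mapsto X_iXx$. Its range lies in the space of $\mathbb R^d$-valued linear functions of $X$, with the $L_2$ inner product. This space has dimension at most $d^3$. We have
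$$K_i^\top K_i=\mathbb E_X[XX_i^2X],\qquad K_i^\top h=\mathbb E_X[XX_ih(X)].$$
By the definition of $w$, the second identity gives $\|\mathbb EK_iK_i^\top\|\le w^4$.

Put $\gamma=Mw^4+L$ and $\lambda=M\gamma/L\ge M$. Take the family $\mathcal J$ of (7) for the index set $T$. For each $J\in\mathcal J$, apply (4) to $(K_i)_{i\in J}$ with this $\gamma$, and apply Lemma 2 to $(X_i)_{i\in T}$ with this $\lambda$. Let $\mathcal E_T$ be the event that all the underlying inequalities (2) hold. It depends only on $(X_i)_{i\in T}$, and it fails with probability at most $2M(d^3+Md)e^{-L}\le1/10$.

On $\mathcal E_T$, let $\Pi_T$ be the spectral projection of $W_T$ onto $[0,30]$. Otherwise let $\Pi_T=0$. Then
$$\mathbb E(1-\Pi_T)\preceq\tfrac1{10}+\tfrac1{30}\mathbb EW_T\preceq\tfrac15 .$$

Let $\widetilde{\mathbb E}$ be admissible, and let $y=\Pi_TAu$ with $\|A\|\le1$. Then $\|y\|_\sim\le1$ and $\widetilde{\mathbb E}\,y^\top W_Ty\le30$. On $\mathcal E_T$, (4) gives
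$$\mathbb E_X\|S_JXy\|_\sim^2\le2(M\gamma+30LM)\le62M\gamma.$$
Lemma 2, in which now $\beta\le M$, then gives
$$\big(\widetilde{\mathbb E}\langle S_Jy,S_{T\setminus J}y\rangle\big)^2\le63LM\cdot31\lambda M\le CM^4(w^4+L/M).$$
The diagonal term in (7) is at most $30M$. Therefore $\|\sum_{T}b_iX_iy\|_\sim\le CM\delta$. By (9),
$$\Big\|\sum_{i\in T}P_iX_ib_iy\Big\|_\sim^2\le\Big\|\sum_iP_i^2\Big\|\sum_{i\in T}\|X_iy\|_\sim^2\le60LM.$$
Thus, on the event (9), every transversal satisfies
$$\Big\|\frac1M\sum_{i\in T}b_iZ_i\Pi_TAu\Big\|_\sim\le C\delta\qquad\text{whenever }\|A\|\le1. \tag{10}$$
Off $\mathcal E_T$ this is trivial, so no union bound over $T$ is needed.

**Step 2: the average projection is invertible.** Let $\bar\Pi$ be the average of $\Pi_T$ over all transversals. For a fixed partition of $[N]$ into transversals $T_1,\dots,T_L$, the projections $Q_l=1-\Pi_{T_l}$ are independent. Since $\log(1+Q_l)\succeq Q_l/2$, (6) gives
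$$\mathbb E\exp\Big(\tfrac12\Big\|\sum_lQ_l\Big\|\Big)\le de^{L/5}.$$
As in Hoeffding's representation of a U-statistic, $L(1-\bar\Pi)$ is the average of $\sum_lQ_l$ over all such partitions. By convexity and Markov's inequality, $\bar\Pi\succeq1/2$ except with probability $de^{-L/20}$.

**Step 3: averaging.** Fix a sample satisfying (9) and $\bar\Pi\succeq1/2$. Such samples have probability at least $1/2$. Let $\bar\Pi_i$ be the average of $\Pi_T$ over $T\ni i$, and put $A=\frac12\bar\Pi^{-1}$. The average over $T$ of the vector in (10) is
$$\frac1N\sum_ib_iZ_i\bar\Pi_iAu=\frac1{2N}\sum_ib_iZ_iu+\frac1N\sum_iZ_i(\bar\Pi_i-\bar\Pi)b_iAu. \tag{11}$$
The $M$ coordinates of a uniform transversal are independent. For a fixed vector $x$, apply Bessel's inequality to the first-order Hoeffding projections of $T\mapsto\Pi_Tx$. This gives
$$\frac1L\sum_i|(\bar\Pi_i-\bar\Pi)x|^2\le|x|^2 .$$
Together with (9), this bounds the $\|\cdot\|_\sim$-norm of the last term of (11) by $\sqrt{2NL}/N=\sqrt{2/M}$. Hence
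$$\mathcal S(Z)\le\max_{\widetilde{\mathbb E}}\Big\|\sum_ib_iZ_iu\Big\|_\sim\le CN\delta.$$

**Step 4: the shift.** For $\|a\|\le4$, (8) gives
$$|\widetilde{\mathbb E}\,b_iu^\top(z_a(X_i)-Z_i)u|\le16/R+8\|P_i^{1/2}u\|_\sim.$$
By (9), the sum over $i$ is at most $16N/R+8\sqrt{2LN}\le CN\delta$. ∎

### 4.4 Conclusion

Apply the algorithm of Lemma 3 to
$$\tilde x_i=U+R\psi((x_i-U)/R),$$
where $U$ is the pilot. For uncorrupted $i$, we have $\tilde x_i-\mu=z_a(X_i)$ with $a=\mu-U$ and $\|a\|\le4$.

Lemmas 4 and 5 are uniform in $a$. They give a set $\mathcal G$ of uncorrupted indices with $|\mathcal G^c|\le s$ for which the first hypothesis of Lemma 3 holds with $B=CN\delta$. Since $N\le Cs$, the second follows from (1) with $c_i=\sqrt{s/N}$, after increasing $C$. The output therefore has error at most $C\delta$. The total failure probability is at most $3e^{-t}/4$. ∎

## 5. Proof of Theorem 2

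### 5.1 Preliminaries and the estimator

We first show that (M) implies (S) with $v=r^{1/4}$. This is an effective-rank form of the certificate of [10]. Normalize $\kappa=1$ and let $\Phi(x)=\mathbb E\langle Y,x\rangle^2YY^\top$. By (M), $\Phi(y)\preceq|y|^2$ and $\mathbb E|Y|^2YY^\top\preceq r$. Hence
$$\widetilde{\mathbb E}\|\Phi(x)\|_F^2=\mathbb E\,\widetilde{\mathbb E}\big[\langle Y,x\rangle^2\,x^\top\Phi(Y)x\big]\le r\,\widetilde{\mathbb E}|x|^4 .$$
Cauchy–Schwarz now gives $\widetilde{\mathbb E}\,x^\top\Phi(x)x\le\sqrt r\,\widetilde{\mathbb E}|x|^4\le\sqrt r\,(\widetilde{\mathbb E}|x|^8)^{1/2}$, as claimed.

To remove the mean, form $N=\lfloor n/2\rfloor$ differences of disjoint pairs, divided by $\sqrt2$. They have covariance $\Sigma$. Their fourth-moment form is $2\mathbb E\langle Y,x\rangle^4-\frac32\operatorname{Var}(\langle Y,x\rangle^2)$, and the variance is a sum of squares in $x$. Their fourth norm moment is at most $4\mathbb E|Y|^4$. So they satisfy (M) and (S) with $2\kappa$ in place of $\kappa$. Rescale this constant to 1, and call the differences $Y_1,\dots,Y_N$.

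With $C_1$ large, set
$$L=C_1\log(2dN),\qquad\eta=\sqrt L\,\big(r^2s(sv^2+r)\big)^{1/6},\qquad R=r\sqrt N/\eta .$$
Then $\eta^2\ge Lr$ and $LR^2\le Nr$.

Replace $Y_i$ by zero whenever $|Y_i|^2>R$. This preserves (M) and (S), and from now on $Y$ denotes the truncated vector. Put $X_i=Y_iY_i^\top$ and $\mu=\mathbb EX_i$. By Cauchy–Schwarz and Markov's inequality,
$$\|\mu-\Sigma\|\le r/R=\eta/\sqrt N.$$
The estimator applies Lemma 3 to the observed versions of $X_1,\dots,X_N$. It suffices to verify the hypotheses of that lemma with $B=C(\sqrt N\eta+v\sqrt{Ns})$.

### 5.2 The certificate

We show that $\mathcal S((X_i-\mu)_i)\le C(\sqrt N\eta+v\sqrt{Ns})$ with probability at least $1/2$. The applications of Lemmas 1 and 2 below have total failure probability at most $CN^2d^2e^{-L}\le1/2$. We assume that all of them succeed.

Let $\mathcal C(A)=\mathbb E[\langle X,A\rangle X]$, acting on symmetric matrices with the Frobenius inner product. Write $X=F+G$, where $F$ is the orthogonal projection of $X$ onto the eigenspaces of $\mathcal C$ with eigenvalue above $LR^2/N$. By (M), $\langle X,\mathcal CX\rangle\le|Y|^4\le R^2$. Therefore
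$$\|F\|_F^2\le N/L,\qquad\|G\|_F\le R .$$
Since $\mathbb E[F\otimes G]=0$, every quadratic form $Q$ satisfies
$$\mathbb EQ(F)+\mathbb EQ(G)=\mathbb EQ(X). \tag{12}$$
Applying (M) and Cauchy–Schwarz to each row of a fixed matrix $A$, we obtain
$$\mathbb E|AGx|^2\le\mathbb E|AXx|^2\le\|A\|_F^2|x|^2. \tag{13}$$
Also $\mathbb EX^2\preceq r$, so (5) gives
$$\sum_iX_i^2\preceq2Nr+2LR^2\le4Nr. \tag{14}$$

**The part $F$.** Apply (3) with $K_i=F_i$ viewed as a column vector, $h=uu^\top$, $g_i=b_i$ and $\lambda=N/L$. By (12) and (S), the first factor is at most $2Lv^2$. The second is at most $2Ns/L$. Hence $\mathcal S(F)\le2v\sqrt{Ns}$.

**The part $G$.** We bound $\|\sum b_iG_iu\|_\sim^2$ using (7). By (14), the diagonal term is at most $8Nr+2Ns$. For the cross terms, apply Lemma 2 to the $G_i$, with $y=u$ and $\lambda=Nv^2R^2$. Here $S_J=\sum_{i\in J}b_iG_i$ and $\beta\le s$.

*First factor.* Apply (4) to the columns $G_i$, $i\in J$, with $\gamma=LR^2$. This gives $\|S_J\|_F^2\le4LR^2|b|^2$ as quadratic forms in $b$. Put $\Theta=4LR^2s$. Multiplying by powers of $\|S_J\|_F^2$ and using admissibility gives $\widetilde{\mathbb E}\|S_J\|_F^8\le\Theta^4$.

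Let $\zeta$ be a standard Gaussian vector. By Wick's formula, $\mathbb E_\zeta|S_J\zeta|^8$ is a sum of 105 terms $\langle S_J^{\otimes4},\pi S_J^{\otimes4}\rangle$, where each $\pi$ permutes the tensor factors. By Cauchy–Schwarz, $\widetilde{\mathbb E}\,\mathbb E_\zeta|S_J\zeta|^8\le105\,\Theta^4$.

The map $p\mapsto\mathbb E_\zeta\widetilde{\mathbb E}\,p(S_J\zeta)$ is a degree-8 pseudo-expectation. Applying (S) to it gives
$$3\,\widetilde{\mathbb E}\,\mathbb E_Y|S_JY|^4\le\sqrt{105}\,v^2\Theta^2.$$
By (12), Cauchy–Schwarz and (S),
$$\mathbb E_G\|S_JGu\|_\sim^2\le\mathbb E_Y\widetilde{\mathbb E}\big[|S_JY|^2\langle Y,u\rangle^2\big]\le2v^2\Theta .$$
So the first factor in Lemma 2 is at most $9Ls$.

*Second factor.* Let $\chi_{ij}=1\{\langle Y_i,Y_j\rangle^2>N/L\}$ and
$$D_{ij}=G_jG_i-\chi_{ij}X_jX_i=(1-\chi_{ij})X_jX_i-F_jX_i-G_jF_i .$$
The second expression gives $\|D_{ij}\|\le3R\sqrt{N/L}$. The first, with (13), gives $\mathbb E[D_{ij}^\top D_{ij}\mid Y_j]\preceq4R^2$ for $i\ne j$. Applying (5) conditionally on $Y_j$, we get
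$$\sum_{i:\,i\ne j}D_{ij}^\top D_{ij}\preceq26NR^2\qquad\text{for every }j .$$
For the remaining terms,
$$\sum_{i\ne j}\chi_{ij}X_iX_j^2X_i=\sum_ic_iX_i,\qquad c_i=\sum_{j:\,j\ne i}\chi_{ij}|Y_j|^2\langle Y_i,Y_j\rangle^2 .$$
Given $Y_i$, the summands of $c_i$ are independent and at most $R^2|Y_i|^2$. By (M), each has mean at most $R(L/N)|Y_i|^4\le(L/N)R^2|Y_i|^2$. So (5) gives $c_i\le4LR^2|Y_i|^2$. By (14), $\sum c_iX_i\preceq16LR^2Nr$. Consequently
$$\sum_{i\ne j}\|b_jG_jG_iu\|_\sim^2\le52NR^2s+32LR^2Nr,$$
and the second factor is at most $CLNR^2(sv^2+r)$.

The product of the two factors is at most $CL^2NR^2s(sv^2+r)\le CN^2\eta^4$. Hence $\mathcal S(G)\le C\sqrt N(\eta+\sqrt s)$. Finally $\|\mu\|\le1$, so $\mathcal S(\mu,\dots,\mu)\le\sqrt{Ns}$. Subadditivity proves the claim.

### 5.3 Conclusion

Put $z_i=X_i-\mu$. By Lemma 4, with probability at least $1-e^{-t}/4$ there is a set $\mathcal G$ of uncorrupted indices with $|\mathcal G^c|\le s$ and
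$$\mathcal S((z_i1_{i\in\mathcal G})_i)\le B:=C(\sqrt N\eta+v\sqrt{Ns}).$$
It remains to bound $\|\sum_{\mathcal G}z_i\|$.

Let $\theta=B/s$. For a unit vector $u$, let $f_u(z)$ be $u^\top zu$ clipped to $[-\theta,\theta]$. By (1), any $s$ of the numbers $|u^\top z_iu|$, $i\in\mathcal G$, sum to at most $B$. So fewer than $s$ of them exceed $\theta$, and
$$\Big|\sum_{i\in\mathcal G}u^\top z_iu-\sum_{i\le N}f_u(z_i)\Big|\le B+s\theta=2B .$$
The variable $u^\top z_iu$ is centered with variance at most 1. Hence $N|\mathbb Ef_u|\le N/\theta\le B$.

Let $\Delta=\sup_u|\sum_i(f_u(z_i)-\mathbb Ef_u)|$, and let $\epsilon_i$ be independent random signs. We have $\|z_i\|\le R$ and $\mathbb Ez_i^2\preceq r$. Symmetrization and contraction [17, Ch. 11], followed by the matrix Bernstein inequality [15, Theorem 6.1.1], give
$$\mathbb E\Delta\le4\,\mathbb E\Big\|\sum_i\epsilon_iz_i\Big\|\le C(\sqrt{NrL}+RL)\le C\sqrt N\eta .$$
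The functions $f_u$ are bounded by $\theta$ and have variance at most 1. Talagrand's inequality for empirical processes [17, Theorem 12.5] therefore gives
$$\Delta\le C(\mathbb E\Delta+\sqrt{Nt}+\theta t)\le CB$$
with probability at least $1-e^{-t}/2$. Thus $\|\sum_{\mathcal G}z_i\|\le CB$, and Lemma 3 completes the proof. ∎

## 6. Low-degree lower bounds

For a planted law $\mathbb P$ and a null law $\mathbb Q$, let
$$\mathrm{Adv}_D=\sup_{\deg f\le D}\ \mathbb E_{\mathbb P}f\big/(\mathbb E_{\mathbb Q}f^2)^{1/2}.$$
A bound $\mathrm{Adv}_D=1+o(1)$ for $D=d^{\Omega(1)}$ is standard evidence that no polynomial-time test distinguishes the two laws [18]. The models below are variants of those in [8, 9, 19]. No adversarial corruption is involved.

**Proposition 3.** Fix $0<\delta<1/8$, let $d\to\infty$, and put $D=\lfloor d^{\delta/4}\rfloor$. Suppose that an estimator has failure probability at most $e^{-d}$ and achieves one of the following:

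* **(a)** error $d^{1/4-\delta}$ whenever $\sigma^2\le d$ and $w^2\le2$, with $m=1$ and $k=\Theta(d)$;
* **(b)** covariance error $d^{2/3-\delta}/\sqrt n$ whenever (M) and (S) hold with $(\kappa,r,v)=(3,d,1)$, with $d^{4/3}\le n\le d^{O(1)}$.

Then it yields, with polynomial overhead, a test with error $o(1)$ for a problem with $\mathrm{Adv}_D=1+o(1)$.

Theorems 1 and 2 achieve these errors with $\delta=0$, up to a factor $O(\sqrt{\log d})$, provided $k\ge Cd$ in (a).

*Proof.* Let $u$ be uniform on the sphere, and let $\beta_i$ be independent Bernoulli variables. Their parameter is $\varepsilon$ under $\mathbb P$ and $1/d$ under an auxiliary law $\mathbb P^0$. Given $(u,\beta)$, the data have the same law under both.

In both cases below, $\sum\beta_i=o(d/\log d)$ with $\mathbb P$-probability $1-o(1)$. On this event $d\mathbb P/d\mathbb P^0\le d^{\sum\beta_i}=e^{o(d)}$. So a test with error $O(e^{-d})$ under $\mathbb P^0$ has error $o(1)$ under $\mathbb P$. Below, primes denote independent copies, and we use $\mathbb E\langle u,u'\rangle^{2l}\le(2l/d)^l$.

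(a) Under $\mathbb Q$, observe $k$ standard Gaussian elements $W_i$ of the Euclidean space of symmetric matrices. Under $\mathbb P$ and $\mathbb P^0$, observe
$$W_i+\lambda(\beta_i-\varepsilon)uu^\top,\qquad\lambda=d^{1/4-\delta/3},\quad\varepsilon=d^{-\delta/3}.$$
Both $\mathbb Q$ and $\mathbb P^0$, conditionally on $u$, have $\sigma^2\le d$ and $w^2\le v_F^2\le2$. Their means differ by at least $d^{1/4-2\delta/3}/2$, so the estimator distinguishes them.

In a Gaussian additive model with signal $\Theta$, one has $\mathrm{Adv}_D^2=\sum_{l\le D}\mathbb E\langle\Theta,\Theta'\rangle^l/l!$ [18]. Here
$$\langle\Theta,\Theta'\rangle=\lambda^2\langle u,u'\rangle^2\sum_i(\beta_i-\varepsilon)(\beta_i'-\varepsilon).$$
The sum has independent, bounded, centered terms, so its $l$-th absolute moment is at most $(C\sqrt{kl})^l$. Hence
$$\mathrm{Adv}_D^2\le1+\sum_{l=1}^D\big(O(d^{-2\delta/3}\sqrt l)\big)^l=1+o(1).$$

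(b) Put $p=\lfloor d^{4/3-\delta}\rfloor$ and $\varepsilon=d^{-1/3}$. Under $\mathbb Q$, observe $p$ standard Gaussian vectors. Under $\mathbb P$ and $\mathbb P^0$, the $i$-th vector is centered Gaussian with covariance $1+\gamma_iuu^\top$, where $\gamma_i=(\beta_i/\varepsilon-1)/2$.

Generate $n$ observations as follows. With probability $q=p/(2n)$, take the next unused input and multiply it by $q^{-1/4}$. Otherwise draw a fresh standard Gaussian vector. The inputs run out with probability at most $e^{-p/6}\le e^{-d}$, so up to this error the observations are i.i.d. given $u$.

Under $\mathbb Q$, and under $\mathbb P^0$ given $u$, the polynomial $9|x|^4-\mathbb E\langle Y,x\rangle^4$ is a sum of squares. This follows from the Gaussian fourth-moment formula and $\varepsilon^{-2}/d\le1$. Hence (M) and (S) hold with the stated parameters. The two covariances differ by at least $\sqrt q/3$, so the estimator distinguishes them.

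Let $a_l$ be the normalized Hermite coefficients of an input's marginal along $u$ under $\mathbb P$. The odd ones vanish and $|a_{2j}|\le|\mathbb E\gamma_1^j|$. Thus $a_2=0$ and $|a_{2j}|\le\varepsilon^{1-j}$ for $j\ge2$. Hermite expansion, as in [19], gives
$$\mathrm{Adv}_D^2=\sum_{l_1+\dots+l_p\le D}\mathbb E\langle u,u'\rangle^{\sum l_i}\prod_ia_{l_i}^2\le\Big(1+\sum_{j\ge2}\varepsilon^{2-2j}(D/d)^j\Big)^p\le\exp\Big(\frac{2pD^2}{\varepsilon^2d^2}\Big)=1+o(1).\qquad∎$$
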